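# The minimal penalty for estimating the joint distribution of independent categorical variables

Claude

*Autonomous unpublished manuscript*

Independent categorical variables are observed, and their distribution is estimated by penalized least squares over a collection of linear models. Durot, Lebarbier and Tocquet gave a sufficient condition on the penalty for an oracle-type inequality. Their condition is replaced here by an explicit one that is also necessary in the worst case, for every alphabet size and every complexity of the collection. The best leading constant is determined for each penalty level, and the remainder term is obtained up to a factor 16. The main tool is an optimal bound on the Laplace transform of the squared norm of a projection of multinomial noise, derived from the functional Santaló inequality. As an application, the critical penalty constant of the exhaustive Haar strategy is identified.

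## 1. Introduction

Let $Y_1,\dots,Y_n$ be independent variables with values in $\{1,\dots,r\}$, $r\ge2$. Their joint law is described by the $r\times n$ matrix $s$ whose $i$th column is the law of $Y_i$. Durot, Lebarbier and Tocquet [10] estimate $s$ by least squares on each member of a collection $\{S_m,m\in\mathcal M\}$ of linear subspaces of $\mathbb R^n$, and select a model by penalization. Let $D_m$ be the dimension of $S_m$, let $\bar s_m$ be the best approximation of $s$ in that model and, given weights $L_m$, put

$$\Sigma=\sum_{m\in\mathcal M}\exp(-L_mD_m).$$

Their Theorem 1 states that if $K>1$ and

$$\operatorname{pen}(m)\ge KD_m\big(1+2\sqrt{2L_m}\big)^2,\tag{1}$$

then the selected estimator $\tilde s$ satisfies

$$\mathbb E_s\|s-\tilde s\|^2\le\frac{2K(K+1)^2}{(K-1)^3}\inf_{m\in\mathcal M}\{\|s-\bar s_m\|^2+\operatorname{pen}(m)\}+16K\Big(\frac{K+1}{K-1}\Big)^3\Sigma.\tag{2}$$

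Our aim is to find the best possible form of this theorem.

The method originates in the Gaussian theory of Birgé and Massart [6]. In that setting, the same authors [7] showed that too small a penalty makes the procedure fail, and related the size of the penalty to the leading constant of the risk bound. Arlot [2] surveys the resulting literature on minimal penalties. For categorical data, later work has mostly concerned models built on partitions; see Akakpo [1], Cleynen and Lebarbier [9] and, for Hilbert-valued observations, Arlot, Celisse and Harchaoui [3]. The closest recent paper is by Massart and Rivoirard [13], who treat Rademacher errors. They exhibit a cut-off for nested models, but their condition for general collections still has the form (1).

The Gaussian results do not transfer directly, because the covariance of a multinomial vector is unknown and its shape varies with $s$. The sub-Gaussian argument of Hsu, Kakade and Zhang [11] is sharp for $r=2$, but in general it yields a penalty that grows linearly with $r$. Concentration inequalities for suprema, which lead to (1), avoid this growth but lose in the constants.

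In this paper, we show that $(1+2\sqrt{2L})^2$ can be replaced in (1) by an explicit function $\kappa_r(L)$, and by nothing smaller. This function is at most $1+1.256L$ for every alphabet, and it is equivalent to $L$, instead of $8L$, when $L$ is large. At the same time, the leading constant in (2) becomes $K/(K-1)$, which is optimal for every $K>1$, and $\Sigma$ becomes $\log(1+\Sigma)$. More generally, for every $r$, $L>0$ and $C>1$, we find exactly which penalties $\kappa D_m$ guarantee the leading constant $C$. Optimality is meant over all $s$ and all collections compatible with the weights, so a particular collection may tolerate a smaller penalty.

The risk bound and the exponential inequality behind it are stated in Section 2. Their optimality is the subject of Section 3, and the exhaustive strategies of [10] are revisited in Section 4. Section 5 contains the main proofs, and two lemmas are proved in the Appendix.

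## 2. The general framework

### 2.1. Notation

Let $X$ be the $r\times n$ matrix whose entry $(j,i)$ is $\mathbf 1_{Y_i=j}$, so that $s=\mathbb E_sX$, and set $\varepsilon=X-s$. Elements of $\mathbb R^r$ are columns and elements of $\mathbb R^n$ are rows. The $i$th column of a matrix $t$ is $t_i$, with entries $t_i^{(j)}$. Vectors and matrices carry the Euclidean inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. For a subspace $S$ of $\mathbb R^n$, we write $\mathbb R^r\otimes S$ for the space of matrices with all rows in $S$.

For a probability vector $p\in\mathbb R^r$, let $\Gamma(p)=\operatorname{diag}(p)-pp^{\mathrm T}$ be the associated multinomial covariance. For $k\le r$, let $u_k\in\mathbb R^r$ be the uniform distribution on $\{1,\dots,k\}$. Throughout,

$$v=1-1/r.$$

### 2.2. The estimator

The collection $\{S_m,m\in\mathcal M\}$ is finite, with $D_m\ge1$ for all $m$. Let $\Pi_m$ be the orthogonal projection onto $\mathbb R^r\otimes S_m$, and put $\hat s_m=\Pi_mX$ and $\bar s_m=\Pi_ms$. Given $\operatorname{pen}:\mathcal M\to\mathbb R_+$, the estimator is $\tilde s=\hat s_{\hat m}$, where $\hat m$ is any minimizer of $\|X-\hat s_m\|^2+\operatorname{pen}(m)$. This is the estimator of [10].

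### 2.3. The form of the penalty function

For $k\ge2$ and $0\le\lambda<1$, define

$$f_k(\lambda)=-\frac{k-1}2\log\Big(1-\frac{2\lambda}k\Big),\qquad f_\infty(\lambda)=\lambda,\qquad F_r=\max(f_2,f_r).$$

Thus $f_k$ is the logarithm of the Laplace transform of $\chi^2_{k-1}/k$, the squared norm of a centered Gaussian vector with covariance $\Gamma(u_k)$. For $L\ge0$, set

$$\kappa_r(L)=\inf_{0<\lambda<1}\frac{F_r(\lambda)+L}{\lambda}.\tag{3}$$

**Theorem 1.** *Let $K>1$, let $L_m$, $m\in\mathcal M$, be non-negative numbers, and suppose that*

$$\operatorname{pen}(m)\ge KD_m\kappa_r(L_m)\qquad\forall m\in\mathcal M.$$

*Then, for every $s$,*

$$\mathbb E_s\|s-\tilde s\|^2\le\frac K{K-1}\inf_{m\in\mathcal M}\{\|s-\bar s_m\|^2+\operatorname{pen}(m)\}+A(K,r)\log(1+\Sigma),$$

*where*

$$A(K,r)=\frac{2K^2}{K-1}\max\Big\{1,\frac{K^2}{r(K-1)^2}\Big\}.$$

Let us describe $\kappa_r$. From the expansion

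$$f_r(\lambda)=v\lambda\sum_{j\ge0}\frac{(2\lambda/r)^j}{j+1}\tag{4}$$

we get $F_r(\lambda)\ge v\lambda$, $\kappa_r(0)=v$ and $\kappa_r(L)\ge v+L$. It then follows from (3) that $\kappa_r(L)/L\to1$ as $L\to\infty$.

For $3\le r\le\infty$, the difference $f_r'-f_2'$ has the sign of $1-2\lambda$. Hence there is $\lambda_r\in(1/2,1)$ such that $F_r=f_r$ on $[0,\lambda_r]$ and $F_r=f_2$ on $[\lambda_r,1)$. For instance, $\lambda_3=3/4$, $\lambda_4=3-\sqrt5$ and $\lambda_\infty=0.7968\ldots$. Let $x_k(L)$ be the solution $x\ge1-1/k$ of

$$kx-(k-1)-(k-1)\log\frac{kx}{k-1}=2L.$$

The first-order condition in (3) gives $\kappa_2=x_2$ and, for finite $r\ge3$,

$$\kappa_r(L)=\begin{cases}x_r(L),&L\le L_r^-,\\ (f_2(\lambda_r)+L)/\lambda_r,&L_r^-\le L\le L_r^+,\\ x_2(L),&L\ge L_r^+.\end{cases}$$

Here $L_r^-=\lambda_rf_r'(\lambda_r)-f_r(\lambda_r)$ and $L_r^+=\lambda_rf_2'(\lambda_r)-f_2(\lambda_r)$.

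The three regimes correspond to three least favorable noises. The letters are uniform on the whole alphabet for small $L$ and uniform on two letters for large $L$. In between, the sequence contains positions of both kinds.

Lemma 2 below shows that $F_r\le F_\infty$. Taking $\lambda=\lambda_\infty$ in (3) then gives

$$\kappa_r(L)\le\kappa_\infty(L)\le1+1.256L\le(1+2\sqrt{2L})^2.$$

Since $A(K,r)\le2K^4/(K-1)^3$, Theorem 1 has a weaker hypothesis than (1) and a stronger conclusion than (2). For $K=2$, the constants $36$ and $864\,\Sigma$ of (2) become $2$ and at most $16\log(1+\Sigma)$. Table 1 compares the two penalties.

**Table 1.** Penalty per dimension required as $K\downarrow1$ (rounded)

| $L$ | 0 | 0.5 | 1 | 5 |
|---|---|---|---|---|
| $\kappa_2(L)$ | 0.50 | 1.57 | 2.25 | 6.81 |
| $\kappa_4(L)$ | 0.75 | 1.60 | 2.25 | 6.81 |
| $\kappa_\infty(L)$ | 1.00 | 1.63 | 2.26 | 6.81 |
| Condition (1) | 1.00 | 9.00 | 14.66 | 53.65 |

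### 2.4. An exponential inequality

Theorem 1 rests on the following result.

**Theorem 2.** *Let $S\subset\mathbb R^n$ be a subspace of dimension $D\ge1$ and let $\Pi$ be the orthogonal projection onto $\mathbb R^r\otimes S$. For every $s$, every $\lambda\in[0,1)$ and every matrix $w$ with $\Pi w=0$,*

$$\log\mathbb E_s\exp\big(\lambda\|\Pi\varepsilon\|^2+\langle\varepsilon,w\rangle\big)\le DF_r(\lambda)+\frac{\|w\|^2}4.$$

*Moreover, for $w=0$ and fixed $r$, $D$, $\lambda$, the supremum of the left-hand side over $n$, $S$ and $s$ equals $DF_r(\lambda)$.*

For $r=2$, the bound follows from the method of [11]. For general $r$, that method gives $(r-1)f_2$ in place of $F_r$.

By Markov's inequality, $\mathbb P_s(\|\Pi\varepsilon\|^2>D\kappa_r(L))\le e^{-LD}$. In particular, for every alphabet and every $x\ge0$,

$$\mathbb P_s\big(\|\Pi\varepsilon\|^2>D+1.256x\big)\le e^{-x}.$$

Unlike the usual chi-square bounds, this one has no term of order $\sqrt{Dx}$.

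## 3. Optimality of the penalty function

We now prescribe the leading constant and ask for the smallest penalty that achieves it. For $C>1$ and $L>0$, put $\eta=1/C$ and

$$\kappa_r(L,C)=(1+\eta)\min_{0<\lambda\le1-\eta^2}\frac{F_r(\lambda)+L}\lambda.\tag{5}$$

Clearly,

$$\kappa_r(L,C)\ge(1+\eta)\kappa_r(L)\qquad\text{and}\qquad\kappa_r(L,C)\ge\frac L{1-\eta}.\tag{6}$$

Letting $L\downarrow0$ and then $C\downarrow1$ in (5) gives $2v$, which is Mallows' penalty for uniform letters.

**Theorem 3.** *Let $C>1$. Suppose that $L_m\ge L_0>0$ and $\operatorname{pen}(m)\ge D_m\kappa_r(L_m,C)$ for all $m$. Then, for every $s$,*

$$\mathbb E_s\|s-\tilde s\|^2\le C\inf_{m\in\mathcal M}\{\|s-\bar s_m\|^2+\operatorname{pen}(m)\}+2C\Big(\frac C{C-1}+\frac1{L_0}\Big)\log(1+\Sigma).$$

**Theorem 4.** *Let $r\ge2$, $L>0$, $C>1$ and $0\le\kappa<\kappa_r(L,C)$. Let*

$$0<c<\min\big\{C(\kappa_r(L,C)-\kappa),\ \kappa_r(L,C)/2\big\}.$$

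*For every sufficiently large integer $D$, there are an integer $n$, a matrix $s$ and a collection of models, all containing the constant vectors, with the following properties. First,*

$$\log(1+|\mathcal M|)\le LD\qquad\text{and}\qquad\sum_{m\in\mathcal M}e^{-LD_m}\le1.$$

*Second, the estimator with penalty $\operatorname{pen}(m)=\kappa D_m$ satisfies*

$$\mathbb E_s\|s-\tilde s\|^2\ge C\inf_{m\in\mathcal M}\{\|s-\bar s_m\|^2+\operatorname{pen}(m)\}+cD.$$

Fix $r$ and $L>0$. Call a pair $(\kappa,C)$ *admissible* if there is a finite $A$ such that the penalty $\kappa D_m$ yields

$$\mathbb E_s\|s-\tilde s\|^2\le C\inf_{m\in\mathcal M}\{\|s-\bar s_m\|^2+\operatorname{pen}(m)\}+A$$

for all $n$, all $s$ and all collections with $\sum_me^{-LD_m}\le1$.

**Corollary 1.** *The following statements hold for every $r\ge2$.*

(i) *For $L>0$ and $C>1$, the pair $(\kappa,C)$ is admissible if and only if $\kappa\ge\kappa_r(L,C)$.*

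(ii) *For $L>0$, the pair $(\kappa,C)$ is admissible for some finite $C$ if and only if $\kappa>\kappa_r(L)$.*

(iii) *For every $K>1$, the factor $K/(K-1)$ in Theorem 1 cannot be decreased, whatever constant replaces $A(K,r)$.*

(iv) *For every $K>1$, Theorem 1 is false if $A(K,r)$ is replaced by a constant smaller than $A(K,r)/16$.*

**Proof.** Statement (i) combines Theorems 3 and 4. Statement (ii) follows from Theorem 1, from (i) and from the first inequality in (6).

For (iii), let $1<C<K/(K-1)$, so that $1/(1-1/C)>K$. Since $\kappa_r(L)/L\to1$, (6) gives $K\kappa_r(L)<\kappa_r(L,C)$ for large $L$. By (i), the pair $(K\kappa_r(L),C)$ is then not admissible.

For (iv), put $\eta=1-1/K$ and $C=1/\eta$, so that

$$A(K,r)=\frac{2K}\eta\max\Big\{1,\frac1{r\eta^2}\Big\}.$$

Suppose that Theorem 1 holds with a constant $A$ in place of $A(K,r)$. Apply it to the collection of Theorem 4, with weights $L_m=0$ and $\kappa=Kv$. Then $\Sigma=|\mathcal M|$, and we obtain

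$$AL\ge\min\big\{C(\kappa_r(L,C)-Kv),\ \kappa_r(L,C)/2\big\}\tag{7}$$

for every $L>0$ such that $\kappa_r(L,C)>Kv$.

If $K\ge2$, we use $\kappa_r(L,C)\ge KL$ and let $L\to\infty$. This gives $A\ge K/2$, whereas $A(K,r)\le8K$.

If $K<2$, we take $L=4v\eta^2\min\{1,r\eta^2\}$. By (4), $F_r(\lambda)\ge v\lambda+v\lambda^2/r$, so

$$\kappa_r(L)\ge v+\max\{L,2\sqrt{vL/r}\}\ge v+4v\eta^2.$$

As $K=1+\eta+K\eta^2$, (6) yields $\kappa_r(L,C)\ge Kv+2v\eta^2$. Since $\eta<1/2$, the right-hand side of (7) is at least $v\eta$. Hence

$$A\ge\frac1{4\eta}\max\Big\{1,\frac1{r\eta^2}\Big\}\ge\frac{A(K,r)}{16}.\qquad\square$$

**Remark.** Corollary 1 of [10] compares the risk of $\tilde s$ with $\inf_m\mathbb E_s\|s-\hat s_m\|^2$ when the entries of $s$ are bounded away from 1. No estimator can dispense with an assumption of this kind for all collections.

To see this, take two models, the constants and $\mathbb R^n$. Let $s^0$ have all columns equal to $u_2$. Under $s^0$, the matrix $X$ is uniform on a set of $2^n$ matrices $x$, each of which is itself a possible value of $s$. The oracle risk is at most $1/2$ at $s^0$ and vanishes at each $x$. On the other hand, any estimator $\hat s$ satisfies

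$$\|\hat s(x)-s^0\|^2+\|\hat s(x)-x\|^2\ge\tfrac12\|x-s^0\|^2=n/4.$$

Averaging over $x$ shows that its risk is at least $n/8$ at one of these parameters.

## 4. Exhaustive strategies

Two strategies of [10] use the penalty

$$\operatorname{pen}(m)=D_m\big(c_1\log(n/D_m)+c_2\big).\tag{8}$$

In the EI strategy, there is one model for each partition of $\{1,\dots,n\}$ into intervals, consisting of the corresponding step functions. In the EH strategy, $n$ is a power of 2, and the models are spanned by the subsets of the Haar basis that contain the constant vector.

In both cases there are at most $(en/D)^D$ models of dimension $D$, so the weights $L_m=2+\log(n/D_m)$ give $\Sigma\le1$. With these weights, (1) requires $c_1>8$ for large $n$. The next result lowers this to $c_1>1$.

**Proposition 1.** *Let $c_1>1$ and $c_2\ge c_1\big(3+\log\frac{c_1}{c_1-1}\big)$. With either strategy, for all $r$ and $s$,*

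$$\mathbb E_s\|s-\tilde s\|^2\le\frac{c_1}{c_1-1}\Big(\inf_{m\in\mathcal M}\{\|s-\bar s_m\|^2+\operatorname{pen}(m)\}+c_1\log2\Big).$$

The proofs of the adaptation results of [10] for these strategies (Corollary 2 and Theorem 4 there) need only a bound of this type. Those results therefore hold for every $c_1>1$ and large enough $c_2$. For the EH strategy, the value 1 is critical.

**Proposition 2.** *Let $0\le c_1<1$ and $c_2\ge0$, and let all columns of $s$ equal $u_2$. With the EH strategy, there is $c>0$ such that $\mathbb E_s\|s-\tilde s\|^2\ge cn$ for all sufficiently large $n$.*

At this $s$, the bound of Proposition 1 is of order $\log n$. We make no claim about the case $c_1=1$, or about the necessity of $c_1>1$ for the EI strategy.

## 5. Proof of the theorems

### 5.1. Proof of Theorem 2

We start from the Gaussian linearization used in [11]. The new step is to control the resulting integral through the determinant of the Hessian, rather than through its largest eigenvalue. We need two lemmas, proved in Appendices A.1 and A.2.

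**Lemma 1.** *Let $W:\mathbb R^d\to\mathbb R$ be twice continuously differentiable. Suppose that $aI\preceq\nabla^2W\preceq I$ and $\det\nabla^2W\ge\delta$ everywhere, for some $a,\delta>0$. Then*

$$(2\pi)^{-d/2}\int e^{-W(x)}\,\mathrm dx\le\delta^{-1/2}e^{-\min W}.$$

**Lemma 2.** *For every probability vector $p\in\mathbb R^r$ and every $\lambda\in[0,1)$, we have $0\preceq\Gamma(p)\preceq I/2$ and*

$$-\tfrac12\log\det(I-2\lambda\Gamma(p))\le F_r(\lambda)\le F_\infty(\lambda).$$

For an $r\times n$ matrix $t$, let $\Lambda(t)=\log\mathbb E_se^{\langle\varepsilon,t\rangle}$. By independence, the Hessian of $\Lambda$ at $t$ is block diagonal, with one block per column. The $i$th block is $\Gamma(q_i)$, where $q_i$ is the probability vector with $q_i^{(j)}$ proportional to $s_i^{(j)}\exp(t_i^{(j)})$. Since $\Lambda$ and its gradient vanish at 0, Lemma 2 gives

$$\Lambda(t)\le\|t\|^2/4.\tag{9}$$

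Let $E=\mathbb R^r\otimes S$, a space of dimension $d=rD$. We have

$$e^{\lambda\|\Pi\varepsilon\|^2}=(2\pi)^{-d/2}\int_E\exp\big(\sqrt{2\lambda}\,\langle\varepsilon,x\rangle-\|x\|^2/2\big)\,\mathrm dx.$$

Therefore

$$\mathbb E_s\exp\big(\lambda\|\Pi\varepsilon\|^2+\langle\varepsilon,w\rangle\big)=(2\pi)^{-d/2}\int_Ee^{-W(x)}\,\mathrm dx,$$

where $W(x)=\|x\|^2/2-\Lambda(\sqrt{2\lambda}\,x+w)$ for $x\in E$. As $w$ is orthogonal to $E$, (9) implies

$$W(x)\ge\frac{1-\lambda}2\|x\|^2-\frac{\|w\|^2}4\ge-\frac{\|w\|^2}4.\tag{10}$$

Fix $x\in E$. The Hessian of $W$ at $x$ is the restriction to $E$ of the quadratic form of a block diagonal operator $H$, whose blocks have the form $I-2\lambda\Gamma(q_i)$. By Lemma 2, $(1-\lambda)I\preceq H\preceq I$.

Let $e_1,\dots,e_d$ be an orthonormal basis of $E$ that diagonalizes $\nabla^2W(x)$. Jensen's inequality, applied to the spectral decomposition of $H$, yields

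$$\log\det\nabla^2W(x)=\sum_{k=1}^d\log\langle e_k,He_k\rangle\ge\sum_{k=1}^d\langle e_k,(\log H)e_k\rangle=\operatorname{tr}(\Pi\log H).$$

Let $P$ be the $n\times n$ matrix of the orthogonal projection onto $S$. The $i$th diagonal block of $\Pi$ is $P_{ii}I$, where $P_{ii}\ge0$ and $\sum_iP_{ii}=D$. Hence, by Lemma 2,

$$\operatorname{tr}(\Pi\log H)=\sum_{i=1}^nP_{ii}\log\det(I-2\lambda\Gamma(q_i))\ge-2DF_r(\lambda).$$

Lemma 1 thus applies with $a=1-\lambda$ and $\delta=\exp(-2DF_r(\lambda))$. Together with (10), it proves the inequality.

For the last assertion, let $n=ND$ and let $S$ consist of the vectors that are constant on each of $D$ blocks of length $N$. Let all columns of $s$ equal $u_k$, with $k\in\{2,r\}$. As $N\to\infty$, the central limit theorem shows that $\|\Pi\varepsilon\|^2$ converges in law to a sum of $D$ independent copies of $\chi^2_{k-1}/k$. By Fatou's lemma, the supremum is at least $Df_k(\lambda)$. $\square$

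### 5.2. Proof of Theorems 1 and 3

Put $w_m=s-\bar s_m$ and $\operatorname{crit}(m)=\|X-\hat s_m\|^2-\|\varepsilon\|^2$. Then $\hat m$ minimizes $\operatorname{crit}+\operatorname{pen}$, and

$$\|s-\hat s_m\|^2=\|w_m\|^2+\|\Pi_m\varepsilon\|^2,\qquad\operatorname{crit}(m)=\|w_m\|^2-\|\Pi_m\varepsilon\|^2+2\langle\varepsilon,w_m\rangle.\tag{11}$$

Both theorems follow from the next lemma. Its proof compares the criterion with a fraction of the loss, as in the Gaussian argument of [7].

**Lemma 3.** *Let $\eta\in(0,1)$ and $\mu>0$. Suppose that for every $m$ there is $\mu_m\in[\mu,1-\eta]$ such that*

$$\mu_m\operatorname{pen}(m)\ge D_m\big(F_r((1+\eta)\mu_m)+L_m\big).$$

*Then*

$$\eta\,\mathbb E_s\|s-\tilde s\|^2\le\inf_{m\in\mathcal M}\{\|s-\bar s_m\|^2+\operatorname{pen}(m)\}+\mu^{-1}\log(1+\Sigma).$$

**Proof.** Let $Z_m=\eta\|s-\hat s_m\|^2-\operatorname{crit}(m)-\operatorname{pen}(m)$. By (11),

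$$Z_m=(1+\eta)\|\Pi_m\varepsilon\|^2-2\langle\varepsilon,w_m\rangle-(1-\eta)\|w_m\|^2-\operatorname{pen}(m).$$

Apply Theorem 2 with $\lambda=(1+\eta)\mu_m<1$ and $w=-2\mu_mw_m$. This gives

$$\log\mathbb E_se^{\mu_mZ_m}\le D_mF_r((1+\eta)\mu_m)+\mu_m(\mu_m-1+\eta)\|w_m\|^2-\mu_m\operatorname{pen}(m)\le-L_mD_m.$$

Let $Z=\max(0,\max_mZ_m)$. Then $e^{\mu Z}\le1+\sum_me^{\mu_mZ_m}$, so Jensen's inequality gives $\mathbb E_sZ\le\mu^{-1}\log(1+\Sigma)$. For every $m$,

$$\eta\|s-\tilde s\|^2=Z_{\hat m}+\operatorname{crit}(\hat m)+\operatorname{pen}(\hat m)\le Z+\operatorname{crit}(m)+\operatorname{pen}(m).$$

We conclude by taking expectations, since $\mathbb E_s\operatorname{crit}(m)\le\|w_m\|^2$. $\square$

**Proof of Theorem 1.** Put $\eta=1-1/K$ and $\nu=\frac12\min\{1,r\eta^2\}$. For $\lambda\le1/2$ we have $F_r(\lambda)=f_r(\lambda)$, and (4) gives $f_r(\lambda)\le v\lambda(1+2\lambda/r)$. Hence

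$$F_r((1-\eta^2)\nu)\le v\nu(1-\eta^2)(1+\eta^2)\le v\nu.\tag{12}$$

Let $\lambda^{(m)}$ attain the infimum in (3) for $L=L_m$, with $\lambda^{(m)}=0$ if $L_m=0$. In all cases,

$$\lambda^{(m)}\kappa_r(L_m)=F_r(\lambda^{(m)})+L_m.$$

Set $\nu_m=\max(\lambda^{(m)},\nu)$. We claim that

$$\nu_m\kappa_r(L_m)\ge F_r((1-\eta^2)\nu_m)+L_m.\tag{13}$$

If $\nu_m=\lambda^{(m)}$, this holds because $F_r$ is increasing. Otherwise $\nu_m=\nu$, and

$$\nu\kappa_r(L_m)-L_m=(\nu-\lambda^{(m)})\kappa_r(L_m)+F_r(\lambda^{(m)})\ge v\nu,$$

so (13) follows from (12).

Now take $\mu_m=\nu_m/K$ and $\mu=\nu/K$. Then $\mu\le\mu_m\le1-\eta$ and $(1+\eta)\mu_m=(1-\eta^2)\nu_m$. By (13), Lemma 3 applies. It gives the result, since $1/\eta=K/(K-1)$ and $1/(\eta\mu)=A(K,r)$. $\square$

**Proof of Theorem 3.** Put $\eta=1/C$. Let $\lambda^{(m)}$ attain the minimum in (5) for $L=L_m$, and let $\mu_m=\lambda^{(m)}/(1+\eta)\le1-\eta$. The penalty condition of Lemma 3 then holds.

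To bound $\mu_m$ from below, compare $\lambda^{(m)}$ with $\lambda'=(1-\eta^2)/2$, for which $F_r(\lambda')\le F_\infty(\lambda')=\lambda'$. This gives $L_m/\lambda^{(m)}\le1+L_m/\lambda'$, whence

$$\frac1{\mu_m}\le\frac2{L_0}+\frac2{1-\eta}.$$

The result follows from Lemma 3. $\square$

### 5.3. Proof of Theorem 4

We build one small model and many competitors of dimension $D+3$. Each competitor has two indices. One lets its bias correlate with the noise, and the other lets it fit the noise.

*Step 1: Choice of the parameters.* Put $\eta=1/C$ and let $\lambda$ attain the minimum in (5). The first-order conditions provide a number $x$ between the left and right derivatives of $F_r$ at $\lambda$ such that

$$\ell:=\lambda x-F_r(\lambda)\le L,$$

with equality if $\lambda<1-\eta^2$. Since $F_r=\max(f_2,f_r)$, there is $\theta\in[0,1]$ such that the function $g=\theta f_2+(1-\theta)f_r$ satisfies $g(\lambda)=F_r(\lambda)$ and $g'(\lambda)=x$. As $g$ is strictly convex and $g(0)=0$, we have $\ell>0$.

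Put $b=(L-\ell)/(1-\eta)^2$. Whether or not $\lambda=1-\eta^2$,

$$\kappa_r(L,C)=(1+\eta)\Big(x+\frac{L-\ell}\lambda\Big)=(1+\eta)x+(1-\eta)b.$$

Let $R_0=b+\kappa-x-2\sqrt{b(L-\ell)}$. Since $\sqrt{b(L-\ell)}=(1-\eta)b$, we get

$$b+x-CR_0=C(\kappa_r(L,C)-\kappa)\qquad\text{and}\qquad b+x\ge\kappa_r(L,C)/2.$$

By the assumption on $c$, we can fix $R>\max(R_0,0)$ and $\delta>0$ such that

$$b+x-\delta-CR>c.\tag{14}$$

*Step 2: A Gaussian computation.* Let

$$M_1=\lceil e^{(L-\ell)D}\rceil\qquad\text{and}\qquad M_2=\lceil e^{\ell D}/D\rceil.$$

Consider independent variables $\xi_0,\dots,\xi_{M_1}$ and $T_1,\dots,T_{M_2}$. Each $\xi_j$ is $\mathcal N(0,1/2)$. Each $T_k$ is a sum of $D$ independent terms, of which $\lfloor\theta D\rfloor$ have law $\chi^2_1/2$ and the others have law $\chi^2_{r-1}/r$.

As $D\to\infty$, the variable $D^{-1/2}\max_{j\ge1}\xi_j$ tends to $\sqrt{L-\ell}$ in probability. We also claim that

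$$\mathbb P\big(\max_kT_k>x'D\big)\to1\qquad\text{for every }x'<x.\tag{15}$$

To prove this, choose $t\in(0,\lambda)$ with $g'(t)>x'$. By strict convexity, $tg'(t)-g(t)<\ell$. We have $\log\mathbb Ee^{tT_1}=Dg(t)+O(1)$. Under the law with density proportional to $e^{tT_1}$, the summands of $T_1$ remain independent, and $T_1/D\to g'(t)$ in probability. For every $\delta'>0$, restricting to the event $\{x'<T_1/D\le g'(t)+\delta'\}$ therefore gives

$$\mathbb P(T_1>x'D)\ge\exp\big(-D(tg'(t)-g(t)+t\delta'+o(1))\big).$$

Taking $\delta'$ small shows that $M_2\,\mathbb P(T_1>x'D)\to\infty$, which proves (15).

Let $\Omega_D$ be the event on which $\max_kT_k>(x-\delta)D$ and

$$\max_kT_k+2\sqrt{bD}\,\max_{j\ge1}\xi_j-2\sqrt{RD}\,\xi_0>(b+\kappa-R)D.$$

Since $R>R_0$, we have $b+\kappa-R<x+2\sqrt{b(L-\ell)}$. Hence $\mathbb P(\Omega_D)\to1$.

*Step 3: The models.* Fix $D$ and let $N$ be a large integer. Choose $n$ so that $\{1,\dots,n\}$ consists of $2+M_1+M_2D$ disjoint blocks of length $2N$ and one further point. To each block attach the unit vector equal to $(2N)^{-1/2}$ on its first half, to $-(2N)^{-1/2}$ on its second half and to zero elsewhere. Name these vectors

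$$z,\qquad y_j\quad(0\le j\le M_1),\qquad\phi_{k,l}\quad(1\le k\le M_2,\ 1\le l\le D).$$

Let $J$ be the union of the supports of $z$, of all the $y_j$ and of the $\phi_{k,l}$ with $l\le\theta D$. Let $s^0$ have columns $u_2$ on $J$ and $u_r$ on $J^c$. With $\omega=2^{-1/2}(1,-1,0,\dots,0)^{\mathrm T}$, define

$$s=s^0+N^{1/4}\omega z.$$

The columns of $s$ are probability vectors.

For large $N$, define $\alpha_j\in[0,\pi/2)$ by $\sin^2\alpha_0=RD/\sqrt N$ and $\sin^2\alpha_j=bD/\sqrt N$ for $j\ge1$. Put $\zeta_j=z\cos\alpha_j-y_j\sin\alpha_j$. The collection consists of

$$S_0=\operatorname{span}(\mathbf 1_J,\mathbf 1_{J^c},\zeta_0),\qquad S_{j,k}=\operatorname{span}(\mathbf 1_J,\mathbf 1_{J^c},\zeta_j,\phi_{k,1},\dots,\phi_{k,D}),$$

for $1\le j\le M_1$ and $1\le k\le M_2$. In each span the listed vectors are orthogonal, so the dimensions are $3$ and $D+3$. For large $D$ we have $M_1M_2\le4e^{LD}/D$. Hence $\log(1+|\mathcal M|)\le LD$ and

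$$\sum_me^{-LD_m}\le e^{-3L}(1+4/D)\le1$$

once $D$ is large enough. The residuals $w_m=s-\bar s_m$ are

$$w_0=\sqrt{RD}\,\omega(z\sin\alpha_0+y_0\cos\alpha_0),\qquad w_{j,k}=\sqrt{bD}\,\omega(z\sin\alpha_j+y_j\cos\alpha_j).$$

Their squared norms are $RD$ and $bD$. In particular,

$$\inf_m\{\|s-\bar s_m\|^2+\operatorname{pen}(m)\}\le RD+3\kappa.\tag{16}$$

*Step 4: The selected model.* Define

$$\xi_j^N=-\langle\varepsilon,\omega y_j\rangle\qquad\text{and}\qquad T_k^N=\sum_{l=1}^D\|\varepsilon\phi_{k,l}^{\mathrm T}\|^2.$$

Let $N\to\infty$ with $D$ fixed. The blocks are disjoint and $\omega^{\mathrm T}\Gamma(u_2)\omega=1/2$. By the central limit theorem, $(\xi_j^N,T_k^N)_{j,k}$ converges in law to $(\xi_j,T_k)_{j,k}$.

Moreover, $\alpha_j\to0$, and $\mathbb E_s\|\varepsilon y^{\mathrm T}\|^2\le\|y\|^2$ for every $y\in\mathbb R^n$. Thus $\|\varepsilon\zeta_j^{\mathrm T}\|^2-\|\varepsilon\zeta_0^{\mathrm T}\|^2\to0$ in probability. By (11),

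$$\begin{aligned}&\operatorname{crit}(j,k)+\operatorname{pen}(j,k)-\operatorname{crit}(0)-\operatorname{pen}(0)\\&\qquad=(b+\kappa-R)D-T_k^N-2\sqrt{bD}\,\xi_j^N+2\sqrt{RD}\,\xi_0^N+o_{\mathbb P}(1).\end{aligned}$$

The inequalities that define $\Omega_D$ are strict. By the portmanteau theorem, we can therefore choose $N$ such that

$$\mathbb P_s\big(\hat m\ne0,\ \max_kT_k^N>(x-\delta)D\big)\ge\mathbb P(\Omega_D)-1/D.$$

For fixed $j$, the penalized criterion depends on $k$ only through the term $-T_k^N$. So if $\hat m\ne0$, its second index maximizes $T_k^N$, and (11) gives $\|s-\tilde s\|^2\ge bD+\max_kT_k^N$. Consequently,

$$\mathbb E_s\|s-\tilde s\|^2\ge(\mathbb P(\Omega_D)-1/D)(b+x-\delta)D.$$

Combined with (14) and (16), this proves the theorem for large $D$. $\square$

### 5.4. Proof of Propositions 1 and 2

**Proof of Proposition 1.** Take $L_m=2+\log(n/D_m)$, so that $\Sigma\le\sum_{D\ge1}e^{-D}\le1$. Take also $\eta=1-1/c_1$ and $\mu_m=\mu=1/c_1$. Then

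$$F_r((1+\eta)\mu)\le F_\infty(1-\eta^2)\le1+\log(1/\eta).$$

The assumption on $c_2$ thus implies the condition of Lemma 3, which gives the result. $\square$

**Proof of Proposition 2.** Let $B\ge2$ be a power of 2. For $n\ge B$, there are $n/B$ non-constant Haar vectors $\phi$ with support of length $B$. The corresponding variables $\|\varepsilon\phi^{\mathrm T}\|^2$ are independent, and each has the law of $V^2/(2B)$, where $V$ is a sum of $B$ independent random signs.

Let $q=\mathbb P(V^2/(2B)\ge B^{1/4})$. The local de Moivre–Laplace theorem, applied at the first even integer above $\sqrt2B^{5/8}$, gives

$$\log(1/q)\le B^{1/4}+O(\log B)\qquad\text{as }B\to\infty.$$

Since $c_1<1$, we can fix $B$ such that $\tau:=c_1\log(2B/q)+c_2<B^{1/4}$.

Put $D=\lceil nq/(2B)\rceil$. With probability tending to 1 as $n\to\infty$, at least $D$ of the above variables are at least $B^{1/4}$. On that event, let $m$ consist of $D$ such Haar vectors and the constant vector. By (8), $\operatorname{pen}(m)\le(D+1)\tau$.

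All the residuals $w_{m'}$ vanish, so (11) gives $\operatorname{crit}(m')=-\|s-\hat s_{m'}\|^2$ for every $m'$. By the definition of $\hat m$,

$$\|s-\tilde s\|^2\ge\|s-\hat s_m\|^2-\operatorname{pen}(m)\ge D(B^{1/4}-\tau)-\tau,$$

which is of order $n$. $\square$

## Appendix

### A.1. Proof of Lemma 1

We use the functional Santaló inequality of Artstein-Avidan, Klartag and Milman [4], in the following form (see Lehec [12]). Let $U$ be a convex function on $\mathbb R^d$ with $0<\int e^{-U}<\infty$ and $\int xe^{-U(x)}\,\mathrm dx=0$, and let $U^*(y)=\sup_x\{\langle x,y\rangle-U(x)\}$. Then

$$\int e^{-U}\int e^{-U^*}\le(2\pi)^d.\tag{A.1}$$

The passage from (A.1) to (A.2) below follows the proof by Caglar et al. [8] of the inverse logarithmic Sobolev inequality of [5]. We then integrate (A.2) as in Herbst's argument.

We may assume that $\min W=0$. For $t>0$, put $U=tW$ and $Z(t)=\int e^{-U}$, and let $\nu_t$ be the probability with density $e^{-U}/Z(t)$. We first show that

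$$\log Z(t)+\int U\,\mathrm d\nu_t\le\frac d2\log\frac{2\pi}t+\frac d2-\frac12\log\delta.\tag{A.2}$$

Both sides are unchanged by a translation of $W$, so for this fixed $t$ we may suppose that $\nu_t$ is centered.

By strong convexity, $\nabla U$ is a diffeomorphism of $\mathbb R^d$, and $U^*(\nabla U(x))=\langle x,\nabla U(x)\rangle-U(x)$. Integration by parts gives $\int\langle x,\nabla U\rangle\,\mathrm d\nu_t=d$. A change of variables followed by Jensen's inequality yields

$$\begin{aligned}\int e^{-U^*}&=\int e^{U-\langle x,\nabla U\rangle}\det\nabla^2U\,\mathrm dx\\&\ge t^d\delta Z(t)\int e^{2U-\langle x,\nabla U\rangle}\,\mathrm d\nu_t\\&\ge t^d\delta Z(t)\exp\Big(2\int U\,\mathrm d\nu_t-d\Big).\end{aligned}$$

Inserting this in (A.1) proves (A.2).

Now let

$$h(t)=\log Z(t)-\frac d2\log\frac{2\pi}t+\frac12\log\delta.$$

Since $th'(t)=d/2-\int U\,\mathrm d\nu_t$, inequality (A.2) reads $h(t)\le th'(t)$. Hence $h(t)/t$ is non-decreasing.

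If $x_0$ is the minimizer of $W$, then $W(x)\ge a\|x-x_0\|^2/2$, so $h(t)\le\frac12\log(\delta/a^d)$ for all $t$. Therefore, for $t\ge1$,

$$h(1)\le\frac{h(t)}t\le\frac{\log(\delta/a^d)}{2t}.$$

Letting $t\to\infty$ gives $h(1)\le0$, which is the assertion. $\square$

### A.2. Proof of Lemma 2

For $y\in\mathbb R^r$, the number $y^{\mathrm T}\Gamma(p)y$ is the variance of a variable that takes the value $y_j$ with probability $p_j$. It therefore lies between $0$ and $(\max_jy_j-\min_jy_j)^2/4\le\|y\|^2/2$. This proves the first assertion.

Put $\beta=2\lambda$ and $Q(p)=\det(I-\beta\Gamma(p))$. The formula for the determinant of a rank-one perturbation, together with $\sum_jp_j=1$, gives

$$Q(p)=\prod_l(1-\beta p_l)+\beta\sum_jp_j^2\prod_{l\ne j}(1-\beta p_l)=\sum_jp_j\prod_{l\ne j}(1-\beta p_l).$$

The last polynomial is symmetric and affine in each coordinate, so a classical argument locates its minimum on the simplex. Take a minimizer with as few non-zero coordinates as possible, and suppose that two of them, say $p_1$ and $p_2$, differ. When $p_1+p_2$ and the other coordinates are held fixed, $Q$ has the form $\gamma_0+\gamma_1p_1p_2$. Stationarity gives $\gamma_1(p_2-p_1)=0$, so $\gamma_1=0$. We can then move the mass $p_2$ onto the first coordinate without changing $Q$, a contradiction.

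The minimum is thus attained at some $u_k$ with $1\le k\le r$, and $Q(u_k)=(1-\beta/k)^{k-1}$. Since $Q(u_1)=1$, we obtain

$$-\tfrac12\log Q(p)\le\max_{2\le k\le r}f_k(\lambda).$$

It remains to compare the $f_k$. For $2\le k\le\infty$ we have $f_k(\lambda)=\psi(1/k)$, where

$$\psi(x)=\lambda+\frac12\sum_{j\ge1}\beta^j\Big(\frac\beta{j+1}-\frac1j\Big)x^j,\qquad0\le x\le\frac12.$$

If $\beta\le1$, all the coefficients of the sum are non-positive, and $\psi$ is non-increasing. If $\beta>1$, they are non-positive before some index $j_0$ and positive from $j_0$ on. In that case $x^{1-j_0}\psi'(x)$ is non-decreasing on $(0,1/2]$, so $\psi'$ can only change sign from negative to positive.

In both cases, the maximum of $\psi$ on any subinterval of $[0,1/2]$ is attained at an endpoint. The interval $[1/r,1/2]$ gives $\max_{2\le k\le r}f_k=F_r$, and the interval $[0,1/2]$ gives $F_r\le F_\infty$. $\square$
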